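\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lbb}{\mathbb{L}}
\newcommand{\Gbb}{\mathbb{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ul}{\underline{u}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of the threshold theorem]{A short proof of the threshold theorem for semilinear nonlocal elliptic equations with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huynh and Nguyen described the positive solutions of the Dirichlet problem for $\Lbb u=u^p+\lambda\mu$, where $\mu$ is a weighted measure and the Green kernel of $\Lbb$ satisfies a two-sided estimate. For $p$ below a critical exponent there is a threshold $\lambda^*$: the problem has at least two solutions if $\lambda<\lambda^*$, exactly one if $\lambda=\lambda^*$, and none if $\lambda>\lambda^*$. We give a short, self-contained proof. One pointwise inequality for Green potentials replaces the regularity bootstrap, uniqueness follows by dilating the average of two solutions, and the second solution comes from Schauder's theorem. No energy space, eigenvalue problem or linearization is used. As a consequence, the variational hypotheses and the dimension restriction of the original result are unnecessary.
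\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many nonlocal operators, among them the usual realizations of the fractional Laplacian in a domain, have Green kernels of the same shape. It is natural to ask how much of the nonlinear theory depends on this shape alone. We consider this question for positive solutions of
\begin{equation}\label{P}
\left\{\begin{aligned}
\Lbb u&=u^p+\lambda\mu &&\text{in }\Omega,\\
u&=0 &&\text{on }\partial\Omega\text{, or in }\R^N\setminus\Omega\text{, according to }\Lbb,
\end{aligned}\right.
\end{equation}
where $\Omega\subset\R^N$ is a bounded domain, $p>1$, $\lambda>0$, and $\mu$ is a positive Radon measure which may have infinite mass near $\partial\Omega$.

\medskip
\noindent\textbf{Related works.}
For the Laplacian and a Dirac mass, the problem goes back to Lions \cite{Lio}. Solvability criteria for general measures were found by Kalton and Verbitsky \cite{KV} and by Bidaut-V\'eron and Yarur \cite{BY}. Multiplicity for second order equations with measure data was studied by Amann and Quittner \cite{AQ}, Ferrero and Saccon \cite{FS}, and Naito and Sato \cite{NS}. Chen and Quaas \cite{CQ} treated the fractional Laplacian with a Dirac mass.

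The result that concerns us is due to Huynh and Nguyen \cite[Theorems 3.3 and 3.4]{HN}. It covers a large class of operators and the optimal class of measures. Its proof of uniqueness and multiplicity passes from the integral equation to a Hilbert space. This takes weighted compact embeddings, a weighted eigenvalue problem, an $L^\infty$ bootstrap and the stability of the minimal solution. The implicit function theorem and the mountain pass theorem then complete the argument. Recently, Dunst and Klimsiak \cite{DK} obtained a threshold theorem in a different setting, namely for stable L\'evy operators and bounded measures, without pointwise kernel bounds. They prove stability and multiplicity when the operator is symmetric.

\medskip
\noindent\textbf{Aim of the paper.}
We prove the two main theorems of \cite{HN} in full, working only with the integral equation. Apart from standard integration theory and elementary functional analysis, the only result we quote is Schauder's fixed point theorem. The origins of the ideas are indicated at the end of Section \ref{sec:results}.

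\section{Preliminaries, assumptions and examples}

Let $s,\gamma\in(0,1]$ and $N>2s$. No regularity of $\partial\Omega$ is needed. Put
\[
\delta(x):=\dist(x,\partial\Omega),\qquad \phi:=\delta^\gamma .
\]
We write $a\wedge b$ and $a\vee b$ for the minimum and the maximum. Inequalities between functions on $\Omega$ hold almost everywhere.

\subsection{Function spaces}
We abbreviate $L^q(\Omega,\phi\,dx)$ to $L^q_\phi$ and denote its norm by $\|\cdot\|_q$. The measure $\phi\,dx$ is finite, so these spaces decrease as $q$ increases. Let $\M^+_\phi$ be the cone of positive Radon measures $\nu$ on $\Omega$ such that
\[
\|\nu\|:=\int_\Omega\phi\,d\nu<\infty .
\]
A nonnegative $f\in L^1_\phi$ is identified with $f\,dx\in\M^+_\phi$.

We use Schauder's theorem in the following form \cite[Corollary 11.2]{GT}: \emph{a continuous map of a nonempty closed convex subset of a Banach space into itself has a fixed point if its image is relatively compact.}

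\subsection{Main assumption}
The operator $\Lbb$ enters only through its Green kernel $G$.
\begin{itemize}
\item[(G)] The kernel $G$ is a symmetric Borel function, and there is $A\ge1$ such that, for all $x\ne y$ in $\Omega$,
\[
A^{-1}G(x,y)\le\frac1{|x-y|^{N-2s}}\Big(\frac{\delta(x)}{|x-y|}\wedge1\Big)^\gamma\Big(\frac{\delta(y)}{|x-y|}\wedge1\Big)^\gamma\le A\,G(x,y).
\]
\end{itemize}
This is assumption (G2) of \cite{HN}. We set $G(x,x)=+\infty$ and
\[
\Gbb[\nu](x):=\int_\Omega G(x,y)\,d\nu(y).
\]
Unless we indicate otherwise, the positive constants $c,C,C_0,\dots$ depend only on $\Omega,N,s,\gamma,A$ and the exponents involved. The same applies to the constants implicit in $\lesssim$, $\gtrsim$ and $\sim$.

\subsection{Some examples}
In a bounded $C^2$ domain, (G) holds for the Laplacian ($s=\gamma=1$) and for the restricted ($\gamma=s$), spectral ($\gamma=1$) and censored ($s>\frac12$, $\gamma=2s-1$) fractional Laplacians. References and further examples can be found in \cite[Subsection 2.3 and Section 9]{HN}.

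\section{Formulation of the problem and main results}\label{sec:results}

\noindent\textbf{Formulation of the problem.}
Throughout, $\mu\in\M^+_\phi$ and $\|\mu\|=1$. We use the notion of solution adopted in \cite{HN}.

\begin{definition}
A \emph{(weak-dual) solution} of \eqref{P} is a nonnegative function $u\in L^p_\phi$ such that
\begin{equation}\label{weak}
\int_\Omega u\xi\,dx=\int_\Omega u^p\,\Gbb[\xi]\,dx+\lambda\int_\Omega\Gbb[\xi]\,d\mu
\qquad\text{for all }\xi\in\phi L^\infty(\Omega).
\end{equation}
\end{definition}

Lemma \ref{lem:norm} below shows that $\Gbb[\nu]\in L^1_\phi$ for $\nu\in\M^+_\phi$. By Fubini's theorem and the symmetry of $G$, \eqref{weak} is therefore equivalent to
\begin{equation}\label{int}
u=\Gbb[u^p]+\lambda h,\qquad\text{where }h:=\Gbb[\mu].
\end{equation}
In particular, every solution satisfies $u\ge\lambda h>0$.

\medskip
\noindent\textbf{Main results.}
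The critical exponent is
\[
p^*:=\frac{N+\gamma}{N+\gamma-2s}.
\]

\begin{theorem}[Existence and nonexistence]\label{th1}
Assume {\rm(G)}.

\noindent{\sc 1. Subcritical case.} Let $1<p<p^*$. For each $\mu$ there is $\lambda^*\in(0,\infty)$ with the following properties.

{\rm(i)} For $0<\lambda\le\lambda^*$, problem \eqref{P} has a minimal solution $\ul_\lambda$, and
\[
\lambda\Gbb[\mu]\le\ul_\lambda\le C\lambda\,\Gbb[\mu].
\]

{\rm(ii)} For $\lambda>\lambda^*$, problem \eqref{P} has no solution.

\noindent{\sc 2. Supercritical case.} There is $\mu\in\M^+_\phi$ with $\|\mu\|=1$ such that \eqref{P} has no solution for any $p\ge p^*$ and any $\lambda>0$.
\end{theorem}

\begin{theorem}[Uniqueness and multiplicity]\label{th2}
Assume {\rm(G)} and let $1<p<p^*$.

\noindent{\sc 1. Uniqueness.} For $\lambda=\lambda^*$, problem \eqref{P} has exactly one solution.

\noindent{\sc 2. Multiplicity.} For $0<\lambda<\lambda^*$, problem \eqref{P} has a second solution $\widetilde u_\lambda>\ul_\lambda$, and
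\[
\lambda\Gbb[\mu]\le\widetilde u_\lambda\le C\,\Gbb[\mu].
\]
\end{theorem}

The constants $C$ do not depend on $\lambda$ or $\mu$. These statements contain \cite[Theorems 3.3 and 3.4]{HN}, where the upper bounds read $T(\lambda)\Gbb[\mu]$, with $T$ increasing and $T(0+)=0$, and $C(\Gbb[\mu]+1)$. In \cite{HN}, uniqueness and multiplicity also require hypotheses (L1)--(L3) on the quadratic form of $\Lbb$ and a lower bound (G3) on $N$. For the Laplacian, for instance, that bound excludes $N=3$.

Let us explain the proof. Its main ingredient is the inequality
\begin{equation}\label{idea}
\Gbb\big[\Gbb[\nu]^p\big]\le\varepsilon\,\Gbb[\nu]+C(M,\varepsilon)\,\phi\qquad\text{whenever }\|\nu\|\le M,
\end{equation}
in which $\varepsilon>0$ is arbitrary. Applied to a solution, it gives the a priori bound by absorption, in a single step. It also gives uniqueness. The average of two distinct solutions is a supersolution with a surplus of order $\phi$. This is not enough to increase $\lambda$ directly, since $h/\phi$ may be unbounded, but \eqref{idea} shows that a slight dilation of the average does increase it. For multiplicity, we take the source term of $\widetilde u_\lambda-\ul_\lambda$ as the unknown. The $L^1_\phi$ norm is linear on nonnegative functions, so the shell $r\le\|f\|_1\le R$ is convex, and Schauder's theorem can be applied there after a rescaling.

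Several ingredients have a history. The inequality $\Gbb[\Gbb[\nu]^p]\le C\Gbb[\nu]$ is the classical solvability condition \cite{KV,BY}, and it is derived from a 3G inequality in \cite[Section 4]{HN}. We obtain \eqref{idea} by adding to that derivation the splitting familiar from the study of Kato class potentials, as in \cite{CS}. The use of order and convexity to find a second solution follows Amann \cite{Am}; see \cite{AQ} for measure data. Averaging two extremal solutions is the starting point of Martel's uniqueness proof \cite{Ma}. Our fixed point step is a version of Krasnosel'ski\u{\i}'s cone expansion principle, which Kwong \cite{Kw} showed can be deduced from Schauder's theorem. The rescaling we use for this is in the spirit of Petviashvili's iteration \cite{Pe}.

\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{sec:green} contains the estimates on the Green kernel. Theorem \ref{th1} is proved in Section \ref{sec:exist} and Theorem \ref{th2} in Section \ref{sec:mult}.

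\section{Green kernel}\label{sec:green}

\subsection{Basic properties}
Put
\[
\Gamma(x,y):=\frac{G(x,y)}{\phi(x)\phi(y)},\qquad m:=N+\gamma-2s,\qquad \alpha_q:=2s-(q-1)m .
\]
Then $\alpha_q>0$ if and only if $q<p^*$, and
\begin{equation}\label{rep}
\Gbb[\nu](x)=\phi(x)\int_\Omega\Gamma(x,y)\,\phi(y)\,d\nu(y).
\end{equation}
Since $|\delta(x)-\delta(y)|\le|x-y|$, the quantities $|x-y|\vee\delta(x)$ and $|x-y|\vee\delta(y)$ differ by a factor of at most $2$. Hence (G) gives
\begin{equation}\label{Gam}
\Gamma(x,y)\sim|x-y|^{2s-N}\big(|x-y|\vee\delta(y)\big)^{-2\gamma}.
\end{equation}

\begin{lemma}
For distinct $x,y,z\in\Omega$,
\begin{gather}
1\lesssim\Gamma(x,y)\lesssim|x-y|^{-m-\gamma},\label{k1}\\
\phi(y)\Gamma(x,y)\lesssim|x-y|^{-m},\qquad \phi(y)^2\Gamma(x,y)\lesssim|x-y|^{2s-N},\label{k2}\\
\phi(z)^2\,\Gamma(x,z)\Gamma(z,y)\lesssim\big(|x-z|\wedge|y-z|\big)^{2s-N}\,\Gamma(x,y).\label{3G}
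\end{gather}
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{Gam} because $\Omega$ is bounded. The upper bounds in \eqref{k1} and \eqref{k2} hold because $(|x-y|\vee\delta(y))^{2\gamma}$ dominates each of $|x-y|^{2\gamma}$, $|x-y|^\gamma\phi(y)$ and $\phi(y)^2$.

For \eqref{3G}, we may assume by symmetry that $|x-z|\le|y-z|$. Then $|x-y|\le2|z-y|$, so $\Gamma(z,y)\lesssim\Gamma(x,y)$ by \eqref{Gam}. Multiply this by $\phi(z)^2\Gamma(x,z)\lesssim|x-z|^{2s-N}$.
\end{proof}

\begin{lemma}\label{lem:norm}
Let $1\le q<p^*$. For every $\nu\in\M^+_\phi$,
\begin{equation}\label{norm}
\Gbb[\nu]\gtrsim\|\nu\|\,\phi\qquad\text{and}\qquad\|\Gbb[\nu]\|_q\sim\|\nu\|.
\end{equation}
Moreover, $\Gbb:L^\sigma_\phi\to L^q_\phi$ is compact for every $\sigma\in(1,\infty)$.
\end{lemma}

\begin{proof}
The lower bounds follow from \eqref{rep} and \eqref{k1}. By \eqref{k2} and symmetry, $\phi(x)^{q+1}\Gamma(x,y)^q\lesssim|x-y|^{\alpha_q-N}$. For $\eta>0$, Minkowski's integral inequality therefore gives
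\begin{equation}\label{near}
\Big\|\,\phi\int_{\{y\in\Omega:\,|\cdot-y|<\eta\}}\Gamma(\cdot,y)\,\phi(y)\,d\nu(y)\Big\|_q\lesssim\eta^{\alpha_q/q}\,\|\nu\|.
\end{equation}
Taking $\eta=\diam\Omega$ yields the upper bound. In particular, $\Gbb:L^\sigma_\phi\to L^q_\phi$ is bounded.

Since $L^\sigma_\phi$ is reflexive, for compactness it suffices to show that $f_n\rightharpoonup0$ in $L^\sigma_\phi$ implies $\|\Gbb[f_n]\|_q\to0$. Split the integral \eqref{rep} for $\Gbb[f_n]$ at $|x-y|=\eta$. By \eqref{k1}, $\Gamma$ is bounded where $|x-y|\ge\eta$. This part of the integral thus tends to zero pointwise and boundedly, and hence in $L^q_\phi$. Applying \eqref{near} to the other part, we get
\[
\limsup_{n\to\infty}\|\Gbb[f_n]\|_q\lesssim\eta^{\alpha_q/q}\sup_n\|f_n\|_1 .
\]
Now let $\eta\to0$.
\end{proof}

\subsection{The key estimate}

\begin{proposition}\label{prop:key}
Let $1<p<p^*$ and $\nu\in\M^+_\phi$. Then
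\begin{equation}\label{key1}
\Gbb\big[\Gbb[\nu]^p\big]\le C_0\|\nu\|^{p-1}\,\Gbb[\nu].
\end{equation}
Moreover, for all $M,\varepsilon>0$ there is a constant $C(M,\varepsilon)$ such that
\begin{equation}\label{key2}
\Gbb\big[\Gbb[\nu]^p\big]\le\varepsilon\,\Gbb[\nu]+C(M,\varepsilon)\,\phi\qquad\text{if }\|\nu\|\le M.
\end{equation}
\end{proposition}

\begin{proof}
Apply H\"older's inequality in \eqref{rep}, with respect to the measure $\phi\,d\nu$, and then Tonelli's theorem. This gives
\begin{equation}\label{holder}
\Gbb\big[\Gbb[\nu]^p\big](x)\le\|\nu\|^{p-1}\phi(x)\int_\Omega J(x,y)\,\phi(y)\,d\nu(y),
\end{equation}
where
\[
J(x,y):=\int_\Omega\phi(z)^{p+1}\,\Gamma(x,z)\,\Gamma(z,y)^p\,dz .
\]
Put $\rho(z):=|x-z|\wedge|y-z|$. By \eqref{k2}, $\phi(z)\Gamma(z,y)\lesssim\rho(z)^{-m}$. Together with \eqref{3G}, this shows that the integrand of $J$ is at most $C\rho(z)^{\alpha_p-N}\Gamma(x,y)$. Its integral over $\{\rho<\eta\}$ is therefore at most $C\eta^{\alpha_p}\Gamma(x,y)$. Taking $\eta=\diam\Omega$, we obtain $J\lesssim\Gamma$, and \eqref{key1} follows.

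On $\{\rho\ge\eta\}$, \eqref{k1} bounds the integrand by a constant depending on $\eta$. Thus, for every $\eta>0$,
\[
J(x,y)\le C\eta^{\alpha_p}\Gamma(x,y)+C_\eta .
\]
Insert this in \eqref{holder} and choose $\eta$ with $CM^{p-1}\eta^{\alpha_p}\le\varepsilon$ to get \eqref{key2}.
\end{proof}

\section{Semilinear equations: existence and nonexistence}\label{sec:exist}

We begin with estimates valid for all solutions.

\begin{proposition}\label{prop:apriori}
Let $1<p<p^*$. Every solution $u$ of \eqref{P} satisfies
\begin{equation}\label{apriori}
\lambda+\|u\|_p^p\le C,\qquad u\le Ch,
\end{equation}
and, for every $\varepsilon>0$,
\begin{equation}\label{small}
\Gbb[u^p]\le\varepsilon h+C_\varepsilon\phi .
\end{equation}
The constants do not depend on $u$, $\lambda$ or $\mu$.
\end{proposition}

\begin{proof}
Write $u=\Gbb[\nu]$ with $\nu=u^p\,dx+\lambda\mu$. By \eqref{norm},
\[
\|\nu\|=\lambda+\|u\|_p^p\gtrsim\|\nu\|^p .
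\]
Hence $\|\nu\|\le C$, which is the first bound. Now \eqref{key2} gives
\[
u=\Gbb[u^p]+\lambda h\le\tfrac12u+C\phi+\lambda h .
\]
Since $u$ is finite a.e., $\phi\lesssim h$ and $\lambda\le C$, we obtain $u\le Ch$. Finally, \eqref{small} follows from \eqref{key2} and $\Gbb[\nu]=u\le Ch$.
\end{proof}

A nonnegative $w\in L^p_\phi$ is called a \emph{supersolution for $\lambda$} if $w\ge\Gbb[w^p]+\lambda h$.

\begin{lemma}\label{lem:super}
If there is a supersolution for $\lambda$, then \eqref{P} has a solution $\ul_\lambda$ which lies below every supersolution for $\lambda$. In particular, $\ul_\lambda$ is the minimal solution.
\end{lemma}

\begin{proof}
Put $u_0=0$ and $u_{n+1}=\Gbb[u_n^p]+\lambda h$. By induction, this sequence increases and stays below every supersolution. Its limit belongs to $L^p_\phi$ and satisfies \eqref{int} by monotone convergence.
\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{th1}(1)]
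Let $\lambda^*$ be the supremum of those $\lambda$ for which \eqref{P} has a solution. Then (ii) holds by definition, and $\lambda^*<\infty$ by \eqref{apriori}.

By \eqref{key1}, $\Gbb[(2\lambda h)^p]\le C_0(2\lambda)^ph$. Hence $2\lambda h$ is a supersolution for $\lambda$ when $\lambda\le\lambda_0:=(2^pC_0)^{-1/(p-1)}$, and so $\lambda^*\ge\lambda_0$.

A solution for one parameter is a supersolution for all smaller ones. By Lemma \ref{lem:super}, $\ul_\lambda$ therefore exists for $0<\lambda<\lambda^*$ and increases with $\lambda$. These functions are bounded in $L^p_\phi$ by \eqref{apriori}. As $\lambda\uparrow\lambda^*$, they converge monotonically to a solution for $\lambda^*$. Thus $u^*:=\ul_{\lambda^*}$ exists too.

Finally, let $t=\lambda/\lambda^*\le1$. Since $t^p\le t$, the function $tu^*$ is a supersolution for $\lambda$. Consequently $\lambda h\le\ul_\lambda\le tu^*\le C\lambda_0^{-1}\lambda h$.
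\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{th1}(2)]
For $p\ge p^*$, a solution satisfies $\lambda\Gbb[\mu]\le u\in L^p_\phi\subset L^{p^*}_\phi$. It is therefore enough to find $\mu$ with $\Gbb[\mu]\notin L^{p^*}_\phi$.

Fix $y_0\in\Omega$ and a point $z\in\partial\Omega$ nearest to it. The points $y_k:=z+2^{-k}(y_0-z)$ lie in $\Omega$ and satisfy $d_k:=\delta(y_k)=2^{-k}\delta(y_0)$. Put
\[
b_k:=k^{-1/p^*},\qquad \mu:=\sum_{k\ge1}\frac{b_k-b_{k+1}}{\phi(y_k)}\,\delta_{y_k},
\]
where $\delta_{y_k}$ is the Dirac mass at $y_k$. Then $\mu\in\M^+_\phi$ and $\|\mu\|=b_1=1$.

The balls $B_n:=B(y_n,d_n/4)\subset\Omega$ are disjoint. If $x\in B_n$ and $k\ge n$, then $\phi(x)\sim d_n^\gamma$ and $|x-y_k|\vee\delta(y_k)\le2d_n$. Hence $\Gamma(x,y_k)\gtrsim d_n^{-m-\gamma}$ by \eqref{Gam}. Summing over $k\ge n$ gives $\Gbb[\mu]\gtrsim b_nd_n^{-m}$ in $B_n$. Since $mp^*=N+\gamma$,
\[
\int_\Omega\Gbb[\mu]^{p^*}\phi\,dx\gtrsim\sum_{n\ge1}b_n^{p^*}d_n^{N+\gamma-mp^*}=\sum_{n\ge1}\frac1n=\infty.\qedhere
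\]
\end{proof}

\section{Semilinear equations: uniqueness and multiplicity}\label{sec:mult}

In this section $1<p<p^*$.

\subsection{Uniqueness at the threshold}

\begin{proof}[\sc Proof of Theorem \ref{th2}(1)]
Existence is part of Theorem \ref{th1}. Suppose that $u_1\ne u_2$ are solutions for $\lambda^*$, and put
\[
w:=\frac{u_1+u_2}2,\qquad g:=\frac{u_1^p+u_2^p}2-w^p .
\]
Then $w=\Gbb[w^p]+\lambda^*h+\Gbb[g]$. By strict convexity, $g\ge0$ and $g\not\equiv0$. From \eqref{norm}, and from \eqref{small} applied to $u_1$ and $u_2$, we obtain $a,b>0$ such that
\[
\Gbb[g]\ge a\phi,\qquad \Gbb[w^p]\le\frac{\lambda^*}p\,h+b\phi .
\]
For $t>1$, it follows that
\begin{align*}
tw-\Gbb[(tw)^p]&=t\lambda^*h+t\,\Gbb[g]-(t^p-t)\,\Gbb[w^p]\\
&\ge\Big(t-\frac{t^p-t}p\Big)\lambda^*h+\big(ta-(t^p-t)b\big)\phi .
\end{align*}
At $t=1$, the first bracket has value $1$ and derivative $1/p>0$, and the second has value $a>0$. Hence, for $t$ slightly larger than $1$, the function $tw$ is a supersolution for some $\lambda>\lambda^*$. By Lemma \ref{lem:super}, this contradicts the definition of $\lambda^*$.
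\end{proof}

\subsection{Multiplicity}

\begin{proof}[\sc Proof of Theorem \ref{th2}(2)]
Fix $0<\lambda<\lambda^*$ and write $u:=\ul_\lambda$, $u^*:=\ul_{\lambda^*}$. For nonnegative functions $v$ and $f$, put
\[
F(v):=(u+v)^p-u^p,\qquad \Phi(f):=F(\Gbb[f]).
\]
Pointwise, $F$ is increasing and convex in $v$, with $F(0)=0$ and $F(v)\ge v^p$.

It suffices to find a nonzero $f\ge0$ in $L^1_\phi$ with $\Phi(f)=f$. Indeed, $\widetilde u_\lambda:=u+\Gbb[f]$ then satisfies $\widetilde u_\lambda^{\,p}=u^p+f$, so it solves \eqref{int}. It is strictly larger than $u$ by \eqref{norm}, and the upper bound is given by \eqref{apriori}.

\medskip
\noindent\textbf{Step 1.} \emph{There is $r>0$ such that no $f\ge0$ with $\|f\|_1=r$ satisfies $f\le\Phi(f)$.}

The function $w:=u^*-u\ge0$ satisfies $w=\Gbb[F(w)]+(\lambda^*-\lambda)h$. By \eqref{apriori}, there is $\theta\in(0,1)$ such that $(\lambda^*-\lambda)h\ge\theta u^*$. Since $u^*\ge u$ and $u^*\ge w$, we get
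\begin{equation}\label{barrier}
\theta u\le w,\qquad \Gbb[F(w)]\le(1-\theta)w .
\end{equation}
Choose $B>0$ such that $(1+t)^p-1\le\frac\theta2+Bt^p$ for all $t\ge0$, and define $r$ by $BC_0r^{p-1}=\frac12$.

Suppose that $0\le f\le\Phi(f)$ and $\|f\|_1=r$, and put $v:=\Gbb[f]$. By $\Gbb[u^p]\le u$ and \eqref{key1},
\[
v\le\Gbb[F(v)]\le\tfrac\theta2\,\Gbb[u^p]+B\,\Gbb[v^p]\le\tfrac\theta2\,u+\tfrac12\,v .
\]
Thus $v\le\theta u\le w$. Whenever $v\le tw$ with $0<t\le1$, convexity and \eqref{barrier} give
\[
v\le\Gbb[F(tw)]\le t\,\Gbb[F(w)]\le(1-\theta)\,tw .
\]
Iterating, we find $v\le(1-\theta)^nw$ for all $n$. So $v=0$, which contradicts \eqref{norm}.

\medskip
\noindent\textbf{Step 2.} \emph{There is $R>r$ such that no $f\ge0$ with $\|f\|_1=R$ satisfies $f\ge\Phi(f)$.}

Since $F(v)\ge v^p$, \eqref{norm} gives
\begin{equation}\label{lower}
\|\Phi(f)\|_1\ge\|\Gbb[f]\|_p^p\ge c\|f\|_1^p .
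\end{equation}
Any $R>r$ with $cR^{p-1}>1$ will do.

\medskip
\noindent\textbf{Step 3.} \emph{The map $\Phi$ has a fixed point with $r\le\|f\|_1\le R$.}

Fix $q\in(p,p^*)$ and put $\sigma:=q/p>1$. By Lemma \ref{lem:norm}, $u\in L^q_\phi$. For nonnegative $v_1,v_2\in L^q_\phi$, H\"older's inequality gives
\[
\|F(v_1)-F(v_2)\|_\sigma\le p\,\|u+v_1+v_2\|_q^{p-1}\,\|v_1-v_2\|_q .
\]
Together with Lemma \ref{lem:norm}, this shows that $\Phi$ is continuous on the nonnegative cone of $L^\sigma_\phi$ and maps its bounded subsets to relatively compact sets.

The set
\[
D:=\{f\in L^\sigma_\phi:\ f\ge0,\ r\le\|f\|_1\le R\}
\]
is nonempty, closed and convex, because $\|f\|_1=\int_\Omega f\phi\,dx$ for $f\ge0$. Let $P(t):=(t\vee r)\wedge R$ and define
\[
\Psi(f):=P\bigg(\frac{\|f\|_1^2}{\|\Phi(f)\|_1}\bigg)\,\frac{\Phi(f)}{\|\Phi(f)\|_1},\qquad f\in D .
\]
By \eqref{lower}, the denominators are at least $cr^p$. Thus $\Psi:D\to D$ is continuous and maps bounded sets to relatively compact sets. Moreover, by \eqref{norm},
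\[
\|\Psi(f)\|_\sigma\le\frac R{cr^p}\,\|u+\Gbb[f]\|_q^p\le\frac R{cr^p}\big(\|u\|_q+CR\big)^p=:K\qquad\text{for all }f\in D .
\]
Schauder's theorem therefore applies on $\{f\in D:\|f\|_\sigma\le K\}$, which contains $\Psi(D)$, and yields $f\in D$ with $\Psi(f)=f$.

Put $t:=\|f\|_1$ and $\kappa:=\|\Phi(f)\|_1/t$. The identity $\Psi(f)=f$ says that
\[
t=P(t/\kappa)\qquad\text{and}\qquad\Phi(f)=\kappa f .
\]
If $\kappa>1$, the first relation forces $t=r$, and the second contradicts Step 1. If $\kappa<1$, the first forces $t=R$, and the second contradicts Step 2. Hence $\kappa=1$ and $\Phi(f)=f$.
\end{proof}

\end{document}
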